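# Local symmetries of difference equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all symmetries with a finite stencil of the irreducible linear difference equations with constant coefficients, and of the heat equation on a $q$-lattice. No ansatz is made. For a discretization of the heat equation, the six-dimensional symmetry algebra has a local realization exactly when the dispersion curve carries a regular function without critical points. This holds for all two-level schemes, including Crank–Nicolson, and for the Du Fort–Frankel scheme. It fails for symmetric derivatives at every rational or transcendental mesh ratio, and for almost every scheme on a convex stencil with an interior point. On a $q$-lattice, every finite-dimensional Lie algebra of linear local symmetries is abelian.

## 1 Introduction

Lie's method [1] extends to equations on a fixed lattice once the symmetries are allowed to involve several lattice points [2, 3]. The usual test case is the heat equation. Apart from superposition, its point symmetries are given by the operators

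$$
\begin{gathered}
P_0=\partial_t,\qquad P_1=\partial_x,\qquad W=1,\qquad B=2t\partial_x+x,\\
D=2t\partial_t+x\partial_x+\tfrac12,\qquad K=t^2\partial_t+tx\partial_x+\tfrac14x^2+\tfrac12t .
\end{gathered}\tag{1.1}
$$

Let $u$ be a complex function on $\mathbb Z^p$, and let $T^ku(n)=u(n+k)$. A *local symmetry* of a linear difference equation is an evolutionary vector field $Q\partial_u$ with

$$
Q[u](n)=Q\bigl(n,\{u(n+k)\}_{k\in F}\bigr),\qquad F\subset\mathbb Z^p\ \text{finite},\tag{1.2}
$$

such that $Q[u]$ is a solution whenever $u$ is. The function $Q$ is entire in the values of $u$, and its dependence on $n$ is arbitrary. Symmetries that agree on all solutions are identified. The linear ones, $Q=\hat Xu$ with $\hat X=\sum_{k\in F}c_k(n)T^k$, form an associative algebra.

Levi, Negro and del Olmo [4, 5] studied $\Delta_tu=\Delta_x^2u$ for the discrete derivatives

$$
\Delta^+=\frac{T-1}{\sigma},\qquad \Delta^-=\frac{1-T^{-1}}{\sigma},\qquad
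\Delta^s=\frac{T-T^{-1}}{2\sigma},\qquad \Delta^q_x=\frac{1}{(q_x-1)x}(T_x-1).\tag{1.3}
$$

Using a first order ansatz, they realized the algebra (1.1) in each case. For $\Delta^s$ and $\Delta^q$, however, their generators are infinite series in the shifts. Umbral calculus [6] later extended the construction to arbitrary discrete derivatives and to more variables [7, 8, 9], with the same drawback. A $q$-deformation of (1.1) was obtained in Ref. [10].

These works construct symmetries. They do not decide whether others exist, or whether the nonlocality can be avoided. For the continuous heat equation the complete list is known: all generalized symmetries are generated by $P_1$, $B$ and superposition [11]. Linearity results for other differential equations are given in Ref. [12].

Here we address both questions on the lattice. Section 2 finds all local symmetries of an irreducible equation with constant coefficients, in any dimension (Theorem 1). Section 3 gives a necessary and sufficient condition for a local realization of (1.1) (Theorem 2). We then treat in turn right and left derivatives, symmetric derivatives (Theorem 3), general stencils (Theorem 4) and $q$-derivatives (Theorem 5). We end with some comments and the cases left open.

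## 2 Local symmetries of linear difference equations

Let $E(z)=\sum_a e_az^a$ be a Laurent polynomial in $p\ge2$ variables. We assume that it is irreducible over $\mathbb C$ and that its exponents do not lie in a hyperplane. Consider

$$
E(T)u=0 .\tag{2.1}
$$

Let $V\subset(\mathbb C^*)^p$ be the zero set of $E$, and let $\mathcal A=\mathbb C[z^{\pm1}]/(E)$ be its ring of regular functions. This is an infinite-dimensional integral domain. Let $G$ be the group of those $\lambda\in(\mathbb C^*)^p$ for which $E(\lambda z)$ is proportional to $E(z)$. It is finite, because $\lambda^{a-b}=1$ for any two exponents $a,b$.

We use the standard duality between difference systems and modules [13]. The solutions of (2.1) are exactly the linear forms on $\mathcal A$, through $\langle u,z^n\rangle=u(n)$. Define the *symbol* of $\hat X$ by $s(n)=\sum_kc_k(n)z^k\in\mathcal A$. Then $(\hat Xu)(n)=\langle u,z^ns(n)\rangle$. Hence $\hat X$ vanishes on solutions if and only if $s=0$, and the determining equation is

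$$
\sum_a e_az^a\,s(n+a)=0\quad\text{in }\mathcal A.\tag{2.2}
$$

**Lemma 1.** *Let $\mathcal N$ be the space of solutions $\mathbb Z^p\to\mathbb C^l$, $p\ge1$, of any system of linear difference equations with constant coefficients. Suppose that solutions $\lambda^nv$, $v\ne0$, exist for only countably many $\lambda$. Then $\mathcal N$ is finite-dimensional, and it is spanned by solutions of the form $\lambda^n$ times a polynomial, with these $\lambda$.*

*Proof.* The space $\mathcal N$ is the dual of the finitely generated $\mathbb C[T^{\pm1}]$-module presented by the system. A point $\lambda$ is in the support of this module exactly when there is a solution $\lambda^nv\neq0$. The support is algebraic and countable, hence finite, so the module is finite-dimensional. Now decompose $\mathcal N$ into joint generalized eigenspaces of the shifts. ∎

**Theorem 1.** *Every local symmetry of (2.1) has the form*

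$$
Q[u]=\chi+\sum_{\lambda\in G}\lambda^n\hat X_\lambda u ,
$$

*where $\chi$ is a solution and the $\hat X_\lambda$ are symmetries with coefficients polynomial in $n$. The algebra of linear local symmetries is anti-isomorphic to $\mathcal D(V)\rtimes G$, where $\mathcal D(V)$ is the ring of algebraic differential operators on $V$.*

*Proof.* Fix $F$, and let $\mathcal N$ be the space of solutions of (2.2) with values in the span of the $z^k$, $k\in F$. In a basis of that span, (2.2) is a system with constant coefficients. A solution $\lambda^nv\ne0$ requires $E(\lambda z)v=0$ in the domain $\mathcal A$, so $\lambda\in G$. Lemma 1 gives the stated form for linear symmetries and shows that $\dim\mathcal N<\infty$.

The transpose of $\hat X$ is the map $\Phi:z^n\mapsto z^ns(n)$ of $\mathcal A$. Commuting $\Phi$ with $z_i$ replaces $s$ by $z_i$ times its difference in $n_i$. So $s$ is a polynomial of degree at most $k$ exactly when all $(k+1)$-fold commutators vanish. This is the definition of a differential operator of order at most $k$ (see [14]). Conversely, such an operator has the polynomial symbol $z^{-n}\Phi(z^n)$, which involves only finitely many shifts. Finally, $\lambda^n$ is transposed to the automorphism $z\mapsto\lambda z$.

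Now let $Q$ be nonlinear. Its linearization $Q'[u]$ at a solution $u$ is a linear symmetry, with symbol $s_u\in\mathcal N$. The space $\mathcal N$ is finite-dimensional and shift invariant. So there is a finite set $S$ such that the elements of $\mathcal N$ are determined by their values on any translate of $S$.

Let $\mathcal U\subset\mathcal A$ be spanned by the $z^k$ with $k\in S+F$. For each $a$, the symbol $s_u$ depends only on the restriction of $u$ to $z^a\mathcal U$. The intersection of all the spaces $z^a\mathcal U$ is a finite-dimensional ideal of $\mathcal A$, hence zero, and finitely many of them already have zero intersection. Thus every solution is a finite sum of solutions, each vanishing on one space $z^a\mathcal U$.

Adding these summands one at a time does not change $s_u$. Therefore $s_u=s_0$, and $Q[u]=Q[0]+Q'[0]u$. ∎

## 3 Discrete heat equation

Put $x=m\sigma_x$, $t=n\sigma_t$ and $r=\sigma_t/\sigma_x^2>0$. Let $z,w$ be the variables corresponding to $T_x,T_t$. A *scheme* is an irreducible $E(z,w)$ that, up to a constant factor, satisfies the consistency condition

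$$
E(e^\xi,e^\eta)=\eta-r\xi^2+\text{terms of weight}\ge3 ,\tag{3.1}
$$

where $\xi$ has weight 1 and $\eta$ has weight 2. This condition excludes collinear exponents, so Theorem 1 applies. We write $C$ for the dispersion curve $V$.

Set $f_x=z\partial_zf$, $f_t=w\partial_wf$, and

$$
\delta f=f_xE_t-f_tE_x,\qquad Y=mE_t(T)-nE_x(T).
$$

Since $[f(T),m]=f_x(T)$ and $[f(T),n]=f_t(T)$, we have

$$
[f(T),Y]=(\delta f)(T).\tag{3.2}
$$

Taking $f=E$ shows that $Y$ is a symmetry.

Let $s$ be a polynomial symbol of degree $k$ with top part $s_k$. The terms of degree $k-1$ in (2.2) give

$$
(E_x\partial_m+E_t\partial_n)s_k=0 .\tag{3.3}
$$

Suppose that $C$ is smooth, so that $\alpha E_x+\beta E_t=1$ for some $\alpha,\beta\in\mathcal A$. In the variables $mE_t-nE_x$ and $\alpha m+\beta n$, equation (3.3) says that $s_k$ is independent of the second one. Thus $s_k$ is the top symbol of some $Y^kf(T)$. By induction on $k$, *every linear local symmetry of a scheme with smooth curve is a unique finite sum*

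$$
\sum_{\lambda\in G}\ \sum_{k\ge0}\lambda_1^m\lambda_2^n\,Y^kf_{\lambda,k}(T),\qquad f_{\lambda,k}\in\mathcal A .\tag{3.4}
$$

A *local realization* consists of six linear local symmetries with the commutation relations of (1.1), such that $W=1$ and $P_1$ commutes with $T_x$ and $T_t$. The uniform-lattice generators of Refs. [4, 5, 7] satisfy these last two conditions.

We call $f\in\mathcal A$ *étale* if $\delta f$ is invertible in $\mathcal A$. At singular points $\delta f$ vanishes, and at smooth points

$$
df=\delta f\cdot\omega,\qquad \omega=\frac{dz}{zE_t}=-\frac{dw}{wE_x}.
$$

So $f$ is étale exactly when $C$ is smooth and $f$ has no critical points on it.

**Theorem 2.** *For any scheme the following are equivalent.*

(a) *There are linear local symmetries $P_1,B$ with $[P_1,B]=1$ and with $P_1$ commuting with the shifts.*

(b) *The curve $C$ has an étale function.*

(c) *There is a local realization that tends to (1.1), on solutions, as $\sigma_x\to0$ with $r$ fixed.*

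*Proof.* Clearly (c) implies (a).

Assume (a). The symbol of $P_1$ is independent of $m,n$, so $P_1=f(T)$. The function $f$ is not constant, and hence $\delta f\ne0$. Commutation with $f(T)$ preserves the decomposition by $\lambda$ in Theorem 1. We may therefore assume that $B$ has a polynomial symbol $s$, of degree $k\ge1$.

If $k\ge2$, the relation $[P_1,B]=1$ gives $(f_x\partial_m+f_t\partial_n)s_k=0$. Together with (3.3) and $\delta f\ne0$, this forces $s_k=0$, a contradiction. Hence $s=\alpha m+\beta n+\gamma$, with

$$
\alpha E_x+\beta E_t=0,\qquad \alpha f_x+\beta f_t=1 .
$$

The vector field $v=\alpha z\partial_z+\beta w\partial_w$ preserves $C$, and $vf=1$ there. Its local flow preserves the finite set of singular points of $C$ and fixes no point of $C$. So $C$ is smooth and $f$ is étale.

Assume (b). By (3.1), $\delta f(1,1)=f_x(1,1)$, so we can normalize $f(1,1)=0$ and $f_x(1,1)=1$. Choose $h$ with $h\,\delta f=1$ in $\mathcal A$, and define

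$$
P_1=\frac{f(T)}{\sigma_x},\quad B=\sigma_xYh(T),\quad P_0=P_1^2,\quad D=BP_1+\tfrac12,\quad K=\tfrac14B^2 .\tag{3.5}
$$

By (3.2), $[P_1,B]=1$. On solutions of the heat equation, the operators (1.1) are the same polynomials in their $P_1$ and $B$. The Weyl algebra is simple, so (3.5) and $W=1$ span an isomorphic Lie algebra.

On smooth functions, $P_1\to\partial_x$ and $h(T)\to1$. Moreover, (3.1) gives

$$
\sigma_xY=xE_t(T)-\frac{t}{r\sigma_x}E_x(T)\longrightarrow x+2t\partial_x .
$$

This proves (c). ∎

### 3.1 Symmetries for right (left) discrete derivatives

Suppose that the exponents of $E$ lie on two parallel lines. After an invertible monomial change of variables, $E$ is a monomial times $M(\zeta)\kappa^l-N(\zeta)$, with $l\ge1$. By irreducibility, $M$ and $N$ have no common zero in $\mathbb C^*$. So $M$ does not vanish on $C$, and neither does $\partial_\kappa E$. Hence $\zeta$ is étale.

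We conclude that *every scheme supported on two parallel lines has a local realization*. This covers all explicit and implicit schemes with two time levels, whatever their spatial stencil. For these we can take $f=z-1$, that is, $P_1=\Delta_x^+$.

For $\Delta_t^+u=(\Delta_x^+)^2u$, formula (3.5) returns the known boost $xT_x^{-1}+2t\Delta_x^+T_t^{-1}$ [2, 4]. Here $G$ is trivial, so (3.4) shows that this boost and the shifts generate all linear local symmetries. The left derivative is treated by inverting the shifts.

For $\Delta_t^+u=(\Delta_x^s)^2u$, the umbral boost is an infinite series. Formula (3.5) gives instead

$$
B=xT_x^{-1}+t\,\Delta_x^s(1+T_x^{-2})T_t^{-1}.
$$

The Crank–Nicolson scheme has $E=w-1-\frac r2(w+1)(z-2+z^{-1})$. On $C$ we have $M(1+w)=2$, where $M=1-\frac r2(z-2+z^{-1})$. Therefore $h=(1+w)/(2zw)$ and

$$
B=\Bigl[x+\tfrac12t\,\Delta_x^s\,(T_t+2+T_t^{-1})\Bigr]T_x^{-1}.
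$$

The Du Fort–Frankel scheme, $E=(r+\frac12)w+(r-\frac12)w^{-1}-r(z+z^{-1})$, has three time levels. Its exponents nevertheless lie on two diagonals, and (3.5) applies with

$$
f=\frac zw-1,\qquad h=\frac wz\Bigl((2r+1)w-\frac{2r}z\Bigr).
$$

### 3.2 Symmetries for symmetric discrete derivatives

The equation $\Delta_t^su=(\Delta_x^s)^2u$ has the curve

$$
w-w^{-1}=\tfrac r2(z-z^{-1})^2 .\tag{3.6}
$$

Its discriminant in $w$ is $4+\frac14r^2(z-z^{-1})^4$, which has eight simple zeros for $r>0$. So $C$ is smooth and irreducible, of genus 3. The group $G$ consists of $(\pm1,1)$. By (3.4), the linear local symmetries are generated by the shifts, the sign $(-1)^m$ and

$$
\sigma_xY=\tfrac12x(T_t+T_t^{-1})+t(T_x+T_x^{-1})\Delta_x^s .
$$

To exclude étale functions, we adapt the residue on a $p$-adic annulus [15].

**Lemma 2.** *Let $\mathcal O$ be a complete discrete valuation ring with fraction field $\mathbb K$ and residue characteristic other than 2. Embed the field generated by the coefficients of $E$ in $\mathbb K$, and suppose that these coefficients lie in $\mathcal O$. If the reduction of $E$ is absolutely irreducible and has an ordinary double point with nonzero coordinates, then $C$ has no étale function.*

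*Proof.* Suppose that $h\,\delta f\equiv1$ modulo $E$. With the supports fixed, this is a finite polynomial system over the field of coefficients of $E$. By the Nullstellensatz it has a solution over a finite extension of $\mathbb K$. Enlarge $\mathbb K$ so that this solution, the double point and its tangents are all defined over $\mathbb K$ or its residue field.

A uniformizer $\pi$ is prime and is not a zero divisor in $\mathcal O[z^{\pm1},w^{\pm1}]/(E)$, because the reduction is irreducible. After rescaling, $f$ and $h$ belong to this ring and $h\,\delta f=\pi^j$. Hence $\delta f=\pi^ig$ with $g$ a unit.

Hensel's lemma lifts the double point to a critical point of $E$ over $\mathcal O$ and splits the quadratic part there. Removing the higher terms degree by degree, we obtain formal coordinates $\xi,\eta$ in which

$$
E=\xi\eta-c,\qquad \delta=J\,(\xi\partial_\xi-\eta\partial_\eta),
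$$

with $c\in\pi\mathcal O$ and $J$ a unit of $\mathcal O[[\xi,\eta]]$. Define

$$
\ell\Bigl(\sum a_{ij}\xi^i\eta^j\Bigr)=\sum a_{ii}c^i .
$$

This functional vanishes on multiples of $E$ and on the image of $\xi\partial_\xi-\eta\partial_\eta$. It also sends units to units. Thus $0=\ell(J^{-1}\delta f)=\pi^i\ell(J^{-1}g)\neq0$, which is absurd. ∎

**Theorem 3.** *If $r$ is rational or transcendental, the equation $\Delta_t^su=(\Delta_x^s)^2u$ has no local realization. It does not even satisfy condition (a) of Theorem 2.*

*Proof.* If $r^2=-1$ in a field of characteristic other than 2, the discriminant of (3.6) becomes

$$
\tfrac14(z+z^{-1})^2(6-z^2-z^{-2}).
$$

The last factor has simple zeros and equals 8 at $z=\pm i$. So the curve is absolutely irreducible, with ordinary double points over $z=\pm i$.

For transcendental $r$, apply Lemma 2 with $r\mapsto i+\epsilon\in\mathbb C[[\epsilon]]$. For $r=r_1/r_2\ne1$ in lowest terms, the integer $r_1^2+r_2^2$ exceeds 2 and is not divisible by 4. It therefore has an odd prime factor $p$, and Lemma 2 applies over $\mathbb Z_p$.

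The value $r=1$ needs a separate argument. The smooth completion of $C$ has four further points $a,b,c,d$, where $(z,w)$ equals $(\infty,\infty)$, $(\infty,0)$, $(0,\infty)$, $(0,0)$ respectively. We have

$$
\operatorname{div}z=c+d-a-b,\qquad \operatorname{div}(z^2w)=4(d-a).
$$

*The units of $\mathcal A$ are monomials.* The functions

$$
X=\frac4{(z-z^{-1})^2},\qquad Z=\frac{(z+z^{-1})(w+w^{-1})}{(z-z^{-1})(w-w^{-1})}
$$

map $C$ to the elliptic curve $Z^2=(X+1)(X^2+1)$. They send $a,d$ to $R=(0,1)$ and $b,c$ to $-R$. The point $2R$ has $X=-3/4$. Rational torsion points have integer coordinates by the Nagell–Lutz theorem [16], so $R$ has infinite order.

Pushing forward the divisor of a unit, we see that this divisor is a combination of $d-a$ and $c-b$. After division by a power of $z$, it is a multiple of $d-a$. Now $2(d-a)$ is not principal: every function of degree 2 on our hyperelliptic curve is a Möbius transform of $z$, which is unramified at $a$. So $d-a$ has order exactly 4, and the claim follows.

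*No monomial equals $\delta f$.* Suppose that $\delta f=z^jw^k$. By the automorphisms $z\mapsto1/z$ and $w\mapsto-1/w$, we may take $j,k\ge0$. We may also give $f$ the parity of $j$ under $z\mapsto-z$, a map that fixes $a,b,c,d$. We shall use repeatedly that a nonconstant function on a curve of positive genus has at least three branch values.

If $j$ is odd, $f$ takes only the values $0,\infty$ at $a,b,c,d$. It has no other critical points, which is a contradiction.

If $j=2\mu$, then $f$ descends to the genus one curve $y+y^{-1}=2+2(w-w^{-1})$, with $y=z^2$. There the form

$$
\omega=\frac{dy}{y(w+w^{-1})}=\frac{2\,dw}{w(y-y^{-1})}
$$

has no zeros or poles. The orders of $df=y^\mu w^k\omega$ at $a,b,c,d$ are $-\mu-k,\ k-\mu,\ \mu-k,\ \mu+k$. Three cases arise.

1. If $\mu=k$, then $f$ can ramify only at $a$ and $d$. This is impossible.

2. If $\mu<k$, sum $df$ over the two sheets $w,-1/w$. The result is the exact form
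$$
y^\mu\sum_i\binom{k-1-i}{i}v^{k-1-2i}\,\frac{dy}y,\qquad v=\tfrac12(y-2+y^{-1}).
$$
The constant term of $y^\mu v^l$ is $(-1)^{l-\mu}2^{-l}\binom{2l}{l-\mu}$. All contributions to the residue thus have the same sign, and the one with $i=0$ is nonzero. This contradicts exactness.

3. If $\mu>k$, then $\mu-k\ge2$, since $df$ has no simple pole. The function $f$ has poles at $a,b$, so its values at $c,d$ must differ. Take $f(d)=0$, and put $\phi=g\,y^{-\mu}w^{-k}\omega$ with $g=1$ or $g=w$.

   The orders above show that $f\phi$ is regular except at $c$, and that $(f-f(c))\phi$ is regular at $c$. The residue theorem gives $\operatorname{Res}_c\phi=0$. Also, $\phi$ is regular at $a$, the other point over $w=\infty$. Summing $\phi$ over the sheets $y,1/y$, we find that the coefficients of $w^k$ and $w^{k-1}$ vanish in
$$
H(w)=\frac{y^\mu-y^{-\mu}}{y-y^{-1}}=\prod_{i=1}^{\mu-1}\Bigl(2w-2w^{-1}+2-2\cos\frac{\pi i}\mu\Bigr).
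$$
But all roots of the polynomial $w^{\mu-1}H$ are real and nonzero. By Rolle's theorem none of its derivatives has a multiple root at 0, so it cannot have two consecutive zero coefficients. ∎

### 3.3 Symmetries for general stencils

Let $\Pi$ be a convex lattice polygon. Let $\mathcal L$ be the space of real Laurent polynomials with exponents in $\Pi$ and with $E(1,1)=E_x(1,1)=0$. The real schemes on this stencil are the irreducible members of the open subset of $\mathcal L$ on which (3.1) holds for some $r>0$.

Almost all members of that subset are irreducible. Indeed, a generic polynomial with exponents in $\Pi$ is irreducible by Bertini's theorem, and rescaling $z$ and $w$ supplies the two directions transversal to $\mathcal L$.

**Theorem 4.** *If $\Pi$ has no interior lattice point, every scheme on $\Pi$ has a local realization. If it has an interior lattice point, the schemes with a local realization form a set of measure zero in $\mathcal L$.*

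*Proof.* A polygon without interior lattice points either lies between two adjacent lattice lines or is equivalent to the triangle $(0,0),(2,0),(0,2)$ [17]. The first case was settled in Section 3.1. In the second, $C$ is an open part of a line or a smooth conic. It is then isomorphic to an open part of the affine line, whose coordinate is étale.

Otherwise, choose a minimal lattice subpolygon $\Pi'$ with an interior lattice point. It has only one such point. To see this, suppose that it had two, $v$ and $v'$, and join $v'$ to the vertices. By minimality, $v$ lies on one of these segments, and the two adjacent triangles have convex hull $\Pi'$. So $\Pi'$ is a triangle, and $v'$ is interior to the smaller triangle spanned by $v$ and the other two vertices. This contradicts minimality.

Up to lattice equivalence there are sixteen polygons with one interior point [18]. By inspection, each contains the Newton polygon of one of

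$$
z+w+\frac1{zw}-3,\qquad z+\frac1z+w+\frac1w-4,\qquad w\Bigl(z+\frac1z\Bigr)+\frac2w-4 .
$$

These polynomials are irreducible, since their discriminants in $w$ are not squares. Each has an ordinary double point at $(1,1)$. A monomial change of variables therefore gives an irreducible $E_0\in\mathcal L$ with rational coefficients and such a point.

For almost every $E\in\mathcal L$, the coordinates $\rho_i$ in a rational basis are algebraically independent over $\mathbb Q$. Send them to $\rho_i^0+\epsilon\rho_i\in\mathbb C[[\epsilon]]$, where the $\rho_i^0$ are the coordinates of $E_0$. This is a field embedding under which $E$ reduces to $E_0$. Lemma 2 and Theorem 2 complete the proof. ∎

### 3.4 Symmetries for $q$-derivatives

Let $x=x_0q_x^m$ and $t=t_0q_t^n$, and abbreviate $q=q_x$, $T=T_x$, $\Delta=\Delta_x^q$. Then

$$
\Delta=\Lambda(1-T),\qquad \Lambda=-\frac1{(q-1)x},\qquad T\Lambda=q^{-1}\Lambda T .
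$$

In terms of the rows $u_n=u(\cdot,n)$, the equation $\Delta_t^qu=\Delta^2u$ reads

$$
u_{n+1}=L_nu_n,\qquad L_n=1+\tau_n\Delta^2,\qquad \tau_n=(q_t-1)t_0q_t^n .\tag{3.7}
$$

We assume that $q_x,q_t$ are positive and different from 1, that $q_tq_x^4\ne1$, and that $1+\tau_n\Lambda^2$ vanishes nowhere on the lattice. All this is automatic when $q_x,q_t>1$ and $x_0,t_0>0$.

Each $L_n$ is surjective on sequences, so any one row of a solution can be prescribed freely. On solutions, a linear local operator can be written as $(\hat Xu)_n=A_nu_{n-k}$ for some $k$. The $A_n$ involve only powers $T^j$ with $|j|\le J$, for some $J$ independent of $n$. The determining equation is

$$
A_{n+1}L_{n-k}=L_nA_n .\tag{3.8}
$$

We work in the ring of formal series $\sum_{j\ge j_0}c_j(m)T^j$. Let $U$ and $\mathcal E$ be the $q$-exponentials defined by

$$
U(T/q)=(1-T)U(T),\qquad \mathcal E(q_t\tau)=(1+\tau)\mathcal E(\tau),\qquad U(0)=\mathcal E(0)=1 .
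$$

Their product expansions show that both are meromorphic. Their zeros or poles are infinitely many and lie in $q^{\mathbb Z}$ and $-q_t^{\mathbb Z}$ respectively.

Since $\Delta=U\Lambda U^{-1}$, we can define the invertible series $\mathcal E_n=\mathcal E(\tau_n\Delta^2)=U\mathcal E(\tau_n\Lambda^2)U^{-1}$. They satisfy $\mathcal E_{n+1}=L_n\mathcal E_n$. Equation (3.8) then says that

$$
A=\mathcal E_n^{-1}A_n\mathcal E_{n-k}
$$

is independent of $n$. It is also independent of the choice of $k$, and $\hat X\mapsto A$ is an injective algebra homomorphism. One may think of $A$ as the action on data at $t=0$.

**Theorem 5.** *Let $\Gamma=\{j\in\mathbb Z:q_x^{2j}\in q_t^{\mathbb Z}\}$. Every local symmetry of (3.7) is the sum of a solution and a linear symmetry. The map $\hat X\mapsto A$ identifies the linear ones with the span of the operators*

$$
\Delta^ig(T),\qquad i\in\mathbb Z,\quad g\in\mathbb C[T^j:j\in\Gamma],\quad g(q^{-l})=0\ \text{ for }1\le l\le-i .\tag{3.9}
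$$

*Every finite-dimensional Lie algebra of linear local symmetries is abelian.*

*Proof.* Put

$$
A(\tau)=\mathcal E(\tau\Delta^2)\,A\,\mathcal E(q_t^{-k}\tau\Delta^2)^{-1}=\sum_{i\ge0}\tau^iA^{(i)} .
$$

The coefficients of $A(\tau)$ are analytic near $\tau=0$. Also $A(\tau_n)=A_n$, and the $\tau_n$ accumulate at 0. So every $A^{(i)}$ involves only powers $|j|\le J$. The functional equation of $\mathcal E$ gives

$$
(q_t^{i+1}-1)A^{(i+1)}=\Delta^2A^{(i)}-q_t^{i-k}A^{(i)}\Delta^2,\qquad A^{(0)}=A .\tag{3.10}
$$

Let $\mathcal N$ be the space of all $A$ for which this recurrence stays within $|j|\le J$. Each coefficient of $A^{(i)}$ is $q^{-2im}$ times a fixed combination of shifts of the coefficients of $A$. Thus $\mathcal N$ is defined by a system with constant coefficients.

*The recurrence terminates.* If $A^{(i)}$ has leading term $c(m)T^d$, then $A^{(i+1)}$ has degree $d+2$ unless

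$$
c(m+2)=q_t^{i-k}q^{-2d}c(m)\quad\text{for all }m.\tag{3.11}
$$

The degrees are bounded, so for $0\neq A=\nu^ma(T)\in\mathcal N$ this must happen at some step. It gives

$$
\nu^2q^{2d}q_t^k=(q_tq^4)^i .\tag{3.12}
$$

Only countably many $\nu$ satisfy such a relation. By Lemma 1, $\mathcal N$ is finite-dimensional and is spanned by operators

$$
A=\nu^m\sum_{l=0}^Lm^la_l(T),\qquad a_L\ne0 .
$$

For such an $A$, condition (3.11) again implies (3.12). This fails for all large $i$, since $|d|\le J$ and $q_tq^4\ne1$. As the degree cannot increase forever, $A^{(i)}=0$ for large $i$.

*The solutions are those in (3.9).* Let $\tilde A=U^{-1}AU$. After conjugation by $U$, the right side of (3.10) multiplies the coefficient of $T^j$ by $\Lambda^2(1-q_t^{i-k}q^{-2j})$. Termination therefore shows that $\tilde A$ contains finitely many powers $T^j$, all with $j\in\Gamma$.

On the other hand, $\tilde A=\nu^m\sum_lm^l\tilde a_l(T)$. With $U_\nu=U(\nu T)$, the top coefficients are

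$$
\tilde a_L=a_L\frac U{U_\nu},\qquad
\tilde a_{L-1}=\Bigl(a_{L-1}-La_L\frac{T\partial_TU_\nu}{U_\nu}\Bigr)\frac U{U_\nu}.
$$

The first equation makes $U/U_\nu$ rational, so $\nu\in q^{\mathbb Z}$. If $L\ge1$, the second makes the logarithmic derivative of $U_\nu$ rational, although it has infinitely many poles. Hence $L=0$, so $\tilde A=\Lambda^ig(T)$ and $A=\Delta^ig(T)$. For $i>0$,

$$
\Delta^{-i}g(T)=\Lambda^{-i}\,\frac{g(T)}{(1-qT)\cdots(1-q^iT)} .
$$

So $A$ is a finite sum exactly under the vanishing conditions in (3.9).

Conversely, take $A$ as in (3.9), with $g=\sum g_jT^j$. Then

$$
A(\tau)=\sum_jg_j\Delta^i\,\frac{\mathcal E(\tau\Delta^2)}{\mathcal E(q_t^{-k}q^{-2j}\tau\Delta^2)}\,T^j .
$$

For large $k$ this is a polynomial in $\tau$, and its coefficients are finite sums by (3.10). So $A_n=A(\tau_n)$ defines a local symmetry.

*There are no nonlinear symmetries.* For a local $Q$, the linearizations $Q'[u]$ at solutions all lie in one space $\mathcal N$. For elements of $\mathcal N$, the coefficients of $A_0=A(\tau_0)$ are Laurent polynomials in $x$ of bounded degree. So $A_0$, and with it $A$, is determined by these coefficients on any sufficiently long interval of $m$.

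Thus $Q'[u]$ is determined by the row $u_{-k}$ on either of two disjoint finite intervals. Since that row is arbitrary, $Q'[u]$ is independent of $u$.

*Finite-dimensional subalgebras are abelian.* We use a trace argument familiar for quantum tori (compare [19]). The operators (3.9) embed in the skew field $\mathbb C((\Delta))((T))$ with $T\Delta=q^{-1}\Delta T$. There, the coefficient of $\Delta^0T^0$ vanishes on commutators and equals 1 on the identity. So 1 is not a commutator.

A nonabelian finite-dimensional Lie algebra contains an element $A_1$ with $\operatorname{ad}A_1\ne0$. The Jordan form of $\operatorname{ad}A_1$ leaves two possibilities. Either $[A_1,A_2]=\gamma A_2\ne0$, or $Z=[A_1,A_2]\ne0$ commutes with $A_1$. They give $[A_1A_2^{-1},A_2]=\gamma$ and $[A_1,A_2Z^{-1}]=1$ respectively, and both are impossible. ∎

If $q_x$ and $q_t$ are multiplicatively independent, the only linear local symmetries are the polynomials in $\Delta_x^q$. If $q_t=q_x^2$, the operators (3.9) span the $q$-Weyl algebra generated by $x$, $\Delta$ and $T^{\pm1}$. This accounts for $q$-deformed symmetries of the kind found in Ref. [10].

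## 4 Conclusions

The key step is that the determining equation, for a fixed stencil, is itself a system with constant coefficients and finitely many exponents. This replaces the ansatz of earlier work. It turns the existence of a local realization into a question about the dispersion curve.

The nonlocality observed in Ref. [4] turns out to have different causes. For schemes with two time levels it comes only from the choice of generators, and (3.5) removes it. For the fully symmetric scheme, at rational or transcendental $r$, it is a property of the equation. On the $q$-lattice no choice of generators helps, since no nonabelian finite-dimensional algebra of linear local symmetries exists.

Some cases remain open. The proof of Theorem 3 also covers every algebraic $r$ for which a prime ideal of odd residue characteristic divides the numerator of $1+r^2$, but we have not settled the remaining irrational algebraic values. The negative statements of Theorems 3 and 4 assume that $W=1$ and that $P_1$ commutes with the lattice translations, whereas Theorems 1 and 5 need no such assumption. Reducible equations and the resonance $q_tq_x^4=1$ have not been treated.

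## References

1. P.J. Olver, *Applications of Lie Groups to Differential Equations* (Springer, New York, 1986).
2. R. Floreanini, J. Negro, L.M. Nieto and L. Vinet, Lett. Math. Phys. **36**, 351 (1996).
3. D. Levi, L. Vinet and P. Winternitz, J. Phys. A **30**, 633 (1997).
4. D. Levi, J. Negro and M.A. del Olmo, *Lie symmetries of difference equations*, arXiv:nlin/0012043.
5. D. Levi, J. Negro and M.A. del Olmo, *Discrete derivatives and symmetries of difference equations*, arXiv:nlin/0010044.
6. A. Dimakis, F. Müller-Hoissen and T. Striker, J. Phys. A **29**, 6861 (1996).
7. D. Levi, P. Tempesta and P. Winternitz, *Umbral calculus, difference equations and the discrete Schrödinger equation*, arXiv:nlin/0305047.
8. D. Levi, J. Negro and M.A. del Olmo, *Discrete $q$-derivatives and symmetries of $q$-difference equations*, arXiv:math-ph/0310006.
9. D. Levi and P. Winternitz, *Continuous symmetries of difference equations*, arXiv:nlin/0502004.
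10. R. Floreanini and L. Vinet, Lett. Math. Phys. **32**, 37 (1994).
11. S.D. Koval and R.O. Popovych, *Point and generalized symmetries of the heat equation revisited*, arXiv:2208.11073.
12. A.V. Shapovalov and I.V. Shirokov, Theor. Math. Phys. **92**, 697 (1992).
13. U. Oberst, Acta Appl. Math. **20**, 1 (1990).
14. S.P. Smith and J.T. Stafford, Proc. London Math. Soc. **56**, 229 (1988).
15. R.F. Coleman, Compositio Math. **72**, 205 (1989).
16. J.H. Silverman and J. Tate, *Rational Points on Elliptic Curves* (Springer, New York, 1992).
17. S. Rabinowitz, Ars Combin. **28**, 83 (1989).
18. B. Poonen and F. Rodriguez-Villegas, Amer. Math. Monthly **107**, 238 (2000).
19. J. Alev and F. Dumas, J. Algebra **170**, 229 (1994).
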